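\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rt}{\mathrm{Rt}}
\newcommand{\Rte}{\mathrm{Rt}_{\mathrm{ext}}}
\newcommand{\Rti}{\mathrm{Rt}_{\mathrm{int}}}
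\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[Demazure roots in semisimple rank one]{Demazure roots of affine
spherical varieties: a short proof in semisimple rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semidirect product of $\SL_2$ and a torus, and let $X$ be an
affine $G$-spherical variety. Langlois and Perepechko described the
$\GG_a$-actions on $X$ normalized by $G$, using polyhedral divisors. We give a
direct proof, which comes down to comparing the coefficients of a Laurent
polynomial with three terms. It needs no assumption on the action of the torus,
and it corrects two clauses of the original statement. We also show that, for
every connected reductive group, the degrees of the normalized actions are the
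lattice points of a finite union of polyhedra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns additive group actions on spherical varieties over an
algebraically closed field $\KK$ of characteristic zero. Let $G$ be a connected
reductive group with a Borel subgroup $B$. A normal $G$-variety is
\emph{spherical} when one of its $B$-orbits is dense. The $\GG_a$-actions
compatible with such a structure have been studied in several settings:
\begin{enumerate}
\item actions on toric varieties normalized by the torus \cite{Dem,Li};
\item actions on affine spherical varieties normalized by $G$ \cite{LP,AA};
\item actions normalized only by $B$ \cite{AA,AZ1,AZ2}.
\end{enumerate}
The embedding theory for the non-reductive groups that arise in (2) is
developed in \cite{Pez}. Our aim is a short proof of the main theorem of
Langlois and Perepechko \cite{LP}.

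To state it we need some notation. Let $X$ be an affine $G$-spherical variety
with open orbit $G/H$. A non-trivial $\GG_a$-action on $X$ normalized by $G$ has
a \emph{degree}, which is a character of $G$. The degrees that occur are the
\emph{Demazure roots} of $X$, and they form a set $\Rt(X)$. A root is
\emph{interior} if its action preserves $G/H$, and \emph{exterior} otherwise. We
write $\Rti(X)$ and $\Rte(X)$ for these two subsets.

Let $\Fc_0$ be the set of colors of $G/H$, let $\eta$ send $B$-stable prime
divisors to the valuation lattice, and let $\lin(\Vc)=\Vc\cap(-\Vc)$ be the
linear part of the valuation cone $\Vc$. If $(\Cc,\Fc)$ is the colored cone of
$X$, put $\Gamma=\Cone(\Cc\cup\eta(\Fc_0))$. The toric Demazure roots of $\Gamma$
form a set $\Rt(\Gamma)$, and $\rho_\theta$ is the primitive vector on the
distinguished ray of $\theta\in\Rt(\Gamma)$. Finally, for a torus $\TT$ with a
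character $\chi^e$, let $G_e=\SL_2\rtimes_e\TT$, where $t\in\TT$ acts on $\SL_2$
as the conjugation $\varepsilon_e(t)$ by $\diag(1,\chi^e(t))$.

\begin{theorem*}[\ref{th:main}]
For an affine embedding $X$ of a spherical homogeneous space $G_e/H$,
\[
\Rte(X)=\{\theta\in\Rt(\Gamma)\mid \rho_\theta\in\lin(\Vc),\
\theta\in\eta(\Fc_0)^\perp\}.
\]
Interior roots exist only if $H$ lies in a maximal torus and
$H\cap\SL_2\subset\{\pm1\}$, and for $X=G_e/H$ these conditions are also
sufficient. When $H$ lies in a maximal torus, there are two colors $D_1,D_2$, and
\[
\Rti(X)=\{\theta\in\Rt(\Gamma)\mid \rho_\theta\notin\lin(\Vc),\
\{\eta(D_1)(\theta),\eta(D_2)(\theta)\}=\{-1,1\}\}.
\]
\end{theorem*}

This is \cite[Theorem 5.18]{LP}, without the hypothesis that $\TT$ acts
faithfully with complexity one, and with two corrections.
\begin{itemize}
\item The formula for $\Rti(X)$ is printed there with
$\rho_\theta\in\lin(\Vc)$. No interior root satisfies this condition, and it
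must be replaced by its negation.
\item It is stated there that interior roots exist if and only if $H$ is a torus
containing no maximal torus of $\SL_2$. We prove the ``only if'' part, in a
sharper form. The ``if'' part is false, already for $X=G_e/H$. For general $X$
no condition on $H$ alone can replace it, and existence is decided by the
formula for $\Rti(X)$.
\end{itemize}
Section~\ref{sec:ex} gives counterexamples to both printed clauses, under all
the hypotheses of \cite{LP}.

The proof in \cite{LP} starts from the Arzhantsev--Liendo classification of
$\SL_2$-actions by polyhedral divisors \cite{AL}. It translates this into
colored cones, lists the subgroups of $G_e$, and computes commutators of
derivations in the reflexive, skew and horospherical cases. We use none of these
steps. Pulled back to the group, a $B$-eigenfunction of $X$ is a monomial in two
matrix entries, times a character. A $G$-semi-invariant vector field on $X$ comes
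from a left-invariant field on the group, times a character. Applying such a
field to such a monomial gives identity \eqref{eq:key}, from which the roots can
be read off.

The closest later work is that of Arzhantsev and Avdeev \cite{AA}. As an
application of their standard $B$-root subgroups, they describe for every $G$
the roots that are weights of $G$-semi-invariant rational functions. Thus
Proposition~\ref{prop:ext} is not new, although we prove it directly. Their
description does not reach the interior roots, and their study of semisimple
rank one concerns horospherical varieties, which have none. Restricting a
derivation to highest weight vectors is an idea from \cite[Lemma 5.1]{LP}, and
the toric computation that follows is due to Demazure and Liendo \cite{Dem,Li}.
We reprove both in Lemma~\ref{lem:lnd}. Reading colors on $\PP^1$, and recovering
a semi-invariant vector field from its value at one point, are classical
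techniques; see \cite{Ti}.

Langlois and Perepechko also ask whether $\Rt(X)$ is always the set of lattice
points of a finite union of polyhedra \cite[Question 5.10]{LP}. Our arguments
give an affirmative answer for every $G$ (Corollary~\ref{cor:poly}). We do not
determine the polyhedra explicitly beyond the groups $G_e$.

Section~\ref{sec:prelim} fixes the notation for spherical varieties.
Section~\ref{sec:hom} computes the $B$-eigenfunctions on $G_e/H$.
Section~\ref{sec:roots} contains the proof of the theorem, the examples and the
corollary.

\begin{convention}
The character lattice $\XX(G)$ is written additively and viewed inside $\XX(B)$.
The group acts on functions by $(g\cdot f)(x)=f(g^{-1}x)$. A linear map
$\partial$ between $G$-modules has \emph{degree} $\theta\in\XX(G)$ if
$g\partial g^{-1}=\theta(g)\partial$ for all $g\in G$. We identify
$\GG_a$-actions on an affine variety with locally nilpotent derivations (LNDs)
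of its coordinate ring. The normalized actions of degree $\theta$ are those given
by LNDs of degree $\theta$; the sign is that of \cite[Lemma 5.1]{LP}.
\end{convention}

\section{Preliminaries on affine spherical varieties}\label{sec:prelim}

In this section $G$ is any connected reductive group and $X$ is an affine
$G$-spherical variety. The standard facts in \ref{p:val} and \ref{p:cone} can be
found in \cite{Kn,Ti}.

\begin{para}\label{p:val}
Choose a base point $o$ in the open $G$-orbit, with stabilizer $H$. Through the
orbit map we regard $A=\KK[X]$ as a subalgebra of $\KK[G]$, and $\KK(X)$ as the
field of right $H$-invariants in $\KK(G)$.

Let $L\subset\XX(B)$ be the lattice of weights of the $B$-eigenfunctions in
$\KK(X)$, and put $V=\Hom(L,\ZZ)$. The eigenfunction $f_\lambda$ of weight
$\lambda\in L$ is unique up to a scalar. We give it the value $1$ at a fixed
point of the open $B$-orbit, so that $f_\lambda f_\mu=f_{\lambda+\mu}$.

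A discrete $\QQ$-valued valuation $v$ of $\KK(X)$ over $\KK$ defines the vector
$\lambda\mapsto v(f_\lambda)$ of $V_\QQ$. The vectors of the $G$-invariant
valuations form the \emph{valuation cone} $\Vc$. The vector of a $B$-stable prime
divisor $D\subset X$ is denoted by $\eta(D)$. Either $D$ is $G$-stable, and then
$\eta(D)\in\Vc$, or $D$ meets $G/H$ and is called a \emph{color}.
\end{para}

\begin{para}\label{p:cone}
The cone $\Gamma$ is generated by the vectors $\eta(D)$ of all $B$-stable prime
divisors of $X$. It is strongly convex, so the monoid $\Lambda=\Gamma^\vee\cap L$
generates $L$. One has
\[
A=\bigoplus_{\lambda\in\Lambda}A_\lambda,
\]
where $A_\lambda$ is the simple $G$-module generated by $f_\lambda$.

Let $\Gamma(1)\subset V$ be the set of primitive generators of the rays of
$\Gamma$. By definition, $\theta\in L$ belongs to $\Rt(\Gamma)$ if
$\rho_\theta(\theta)=-1$ for one $\rho_\theta\in\Gamma(1)$ and $\rho(\theta)\ge0$
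for all other $\rho\in\Gamma(1)$.
\end{para}

\begin{para}\label{p:unit}
If $\theta\in L$ vanishes on $\eta(\Fc_0)$, then $f_\theta$ has no zeros or poles
on $G/H$, so it is a unit of $\KK[G]$. Every such unit is a scalar multiple of a
character \cite{Ro}. Hence $\theta\in\XX(G)$ and $f_\theta$ is a
$G$-eigenfunction.
\end{para}

For $\rho\in V_\QQ$, let $\delta_\rho$ be the linear operator on $A$ that acts on
$A_\lambda$ as the scalar $\rho(\lambda)$. The next lemma is a special case of
\cite[Lemma 5.1]{Kn}.

\begin{lemma}\label{lem:lin}
The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\rho\in\lin(\Vc)$;
\item $\rho(\nu)=\rho(\lambda)+\rho(\mu)$ whenever $A_\nu\subset A_\lambda A_\mu$;
\item $\delta_\rho$ is a derivation.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (b) and (c) say that the eigenspaces of $\delta_\rho$ form a grading of the
algebra $A$. In that case the lowest degree and the negative of the highest
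degree are $G$-invariant valuations with vectors $\rho$ and $-\rho$, so (a)
holds. Conversely, a $G$-invariant valuation $v$ is constant on the nonzero
elements of a simple submodule, because each condition $v\ge c$ defines a
submodule. So $\rho(\nu)\ge\rho(\lambda)+\rho(\mu)$ if $\rho\in\Vc$ and
$A_\nu\subset A_\lambda A_\mu$. Applying this to $\pm\rho$ shows that (a) implies
(b).
\end{proof}

\section{Eigenfunctions on $G_e$-spherical homogeneous spaces}\label{sec:hom}

In this section $X$ is an affine $G_e$-spherical variety. We write the functions
$f_\lambda$ in coordinates.

\begin{para}\label{p:cover}
Let $Z$ be the connected center of $G_e$. The multiplication map
$\SL_2\times Z\to G_e$ is surjective with finite central kernel. Passing to this
covering does not change $L$, $\Gamma$, $\Vc$, the colors or the roots of $X$.
Nor does it change $H\cap\SL_2$, or whether $H$ lies in a maximal torus. So we
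work with $G=\SL_2\times Z$.

Let $\left(\begin{smallmatrix}x_1&x_2\\y_1&y_2\end{smallmatrix}\right)$ be the
coordinates on $\SL_2$, and let $T\subset\SL_2$ be the diagonal torus. We take
for $B$ the product of the lower triangular subgroup and $Z$, so that $x_1$ and
$x_2$ are $B$-eigenfunctions of the same weight. For $\lambda\in\XX(B)$ we define
$z^\lambda\in\KK[G]$ by $z^\lambda(g,s)=\lambda(s)^{-1}$. When
$\lambda\in\XX(G)$, this is a $G$-eigenfunction of weight $\lambda$.
\end{para}

\begin{lemma}\label{lem:mono}
For a suitable base point, there are $\eta_1,\eta_2\in V$ such that
\begin{equation}\label{eq:mono}
f_\lambda=x_1^{\eta_1(\lambda)}x_2^{\eta_2(\lambda)}z^\lambda
\qquad\text{for all }\lambda\in L.
\end{equation}
They have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item A weight $\theta\in L$ lies in $\XX(G)$ if and only if
$\eta_1(\theta)+\eta_2(\theta)=0$. It vanishes on $\eta(\Fc_0)$ if and only if
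$\eta_1(\theta)=\eta_2(\theta)=0$.
\item If $H$ lies in a maximal torus, then $H\subset T\times Z$ and there are
exactly two colors $D_1,D_2$, with $\eta(D_i)=\eta_i$. Otherwise
$\eta_1=\eta_2$, or one of $\eta_1,\eta_2$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $[x_1:x_2]$ identifies $B\backslash G$ with $\PP^1$. Since $X$ is
spherical, $H$ has an open orbit on $\PP^1$. Its complement $E$ is finite, and
the colors correspond to the $H$-orbits in $E$. The image of $H$ in
$\mathrm{PGL}_2$ is infinite and preserves $E$, so $|E|\le2$. Conjugating $H$, we
may assume that $E\subset\{p_1,p_2\}$, where $p_i=\{x_i=0\}$.

The $B$-eigenfunction $z^{-\lambda}f_\lambda$ is $Z$-invariant, so it is a
homogeneous rational function of $x_1,x_2$. Its zeros and poles lie over $E$, so
it is a monomial. Normalizing at a point of $\SL_2$ with $x_1=x_2=1$ gives
\eqref{eq:mono}. The degree of the monomial is zero exactly when $\lambda$ is
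trivial on $T$, that is, when $\lambda\in\XX(G)$.

The smooth map $G\to G/H$ preserves orders of vanishing. Hence $\eta_i=\eta(D)$
if $p_i\in E$ corresponds to the color $D$, and $\eta_i=0$ if $p_i\notin E$. This
proves (i).

If $H$ lies in a maximal torus, it fixes two points of $\PP^1$. They belong to
$E$, so they are $p_1$ and $p_2$, whose common stabilizer is $T\times Z$.
Otherwise $H$ does not fix both $p_1$ and $p_2$. Then either they form one orbit,
or one of them is outside $E$. This proves (ii).
\end{proof}

The next lemma is needed only to express the result on interior roots in terms
of $\lin(\Vc)$. Let $\alpha$ be the weight of $x_1x_2$, which is the simple root
of $G$.

\begin{lemma}\label{lem:alpha}
If $H\subset T\times Z$, then $\alpha\in L$ and
$\eta_1(\alpha)=\eta_2(\alpha)=1$. Moreover, $\alpha\le0$ on $\Vc$, and
$\alpha^\perp\subset\lin(\Vc)$.
\end{lemma}

\begin{proof}
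The functions $p=x_1x_2$, $q=x_1y_2+x_2y_1$ and $r=y_1y_2$ are right
$H$-invariant, so $p=f_\alpha$. They span a simple $G$-module, so a $G$-invariant
valuation $v$ has the same value on all three. From $q^2-4pr=1$ we get
$2v(f_\alpha)\le0$. Finally, if $A_\nu\subset A_\lambda A_\mu$, then
$\lambda+\mu-\nu$ is trivial on $Z$ and so belongs to $\QQ\alpha$. The last
assertion now follows from Lemma~\ref{lem:lin}.
\end{proof}

\section{Computation of the Demazure roots}\label{sec:roots}

\subsection{Arbitrary reductive groups}

Here $G$ and $X$ are as in Section~\ref{sec:prelim}. We first show that each
degree admits only one candidate for an LND, up to a scalar.

\begin{para}\label{p:cand}
Let $\theta\in\Rt(\Gamma)\cap\XX(G)$. If $\lambda\in\Lambda$ and
$\rho_\theta(\lambda)>0$, then $\lambda+\theta\in\Lambda$, and
$A_{\lambda+\theta}$ is isomorphic to $A_\lambda$ twisted by $\theta$. So there is
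a nonzero linear map $\partial_\theta\colon A\to A$ of degree $\theta$ such that
\begin{equation}\label{eq:cand}
\partial_\theta f_\lambda=\rho_\theta(\lambda)f_{\lambda+\theta}
\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Since the $f_\lambda$ generate the $G$-module $A$, it is the only linear map
$A\to\KK[G]$ of degree $\theta$ satisfying \eqref{eq:cand}. It is locally
nilpotent, because $\partial_\theta^{\,\rho_\theta(\lambda)+1}$ kills $A_\lambda$.
\end{para}

\begin{lemma}\label{lem:lnd}
A character $\theta$ of $G$ is a root of $X$ if and only if
$\theta\in\Rt(\Gamma)$ and $\partial_\theta$ is a derivation. The LNDs of degree
$\theta$ are then the scalar multiples of $\partial_\theta$.
\end{lemma}

\begin{proof}
The conditions are sufficient by \ref{p:cand}. Conversely, let $\partial\ne0$ be
an LND of degree $\theta$, extended to $\KK(X)$. It does not kill all the
$f_\lambda$. Hence $\theta\in L$ and
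$\partial f_\lambda=\ell(\lambda)f_{\lambda+\theta}$, where the nonzero map
$\ell\colon L\to\KK$ is additive by the Leibniz rule.

By local nilpotency, for each $\lambda\in\Lambda$ there is an integer $n\ge0$
with $\ell(\lambda+n\theta)=0$. So $\ell(\theta)\neq0$, and we rescale $\partial$
to get $\ell(\theta)=-1$. Then $\ell(\Lambda)\subset\ZZ_{\ge0}$, so
$\ell\in\Gamma\cap V$. Consequently $\rho(\theta)<0$ for some $\rho\in\Gamma(1)$.
For any such $\rho$ and any $\lambda\in\Lambda\cap\rho^\perp$ we have
$f_{\lambda+\theta}\notin A$, which forces $\ell(\lambda)=0$. These $\lambda$
span $\rho^\perp$, so $\ell$ is a positive integer multiple of $\rho$. Since
$\ell(\theta)=-1$, we get $\rho=\ell$. Thus $\theta\in\Rt(\Gamma)$,
$\rho_\theta=\ell$ and $\partial=\partial_\theta$.
\end{proof}

\begin{proposition}[cf.\ \cite{AA}]\label{prop:ext}
Let $\theta\in\Rt(\Gamma)$ vanish on $\eta(\Fc_0)$. Then $\theta$ is a root of $X$
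if and only if $\rho_\theta\in\lin(\Vc)$, and such a root is exterior.
\end{proposition}

\begin{proof}
Put $\rho=\rho_\theta$. By \ref{p:unit} and the uniqueness in \ref{p:cand}, we
have $\partial_\theta=f_\theta\delta_\rho$. This is a derivation exactly when
$\delta_\rho$ is one, so the first claim follows from Lemmas~\ref{lem:lin}
and~\ref{lem:lnd}.

The vector $\rho$ is a positive multiple of some $\eta(D)$. Since
$\rho(\theta)\ne0$, the divisor $D$ is not a color, so it is a component of
$X\setminus(G/H)$. Choose $\lambda\in\Lambda$ with $n=\rho(\lambda)>0$. Then
$f_\lambda$ vanishes on $D$, while
$\partial_\theta^nf_\lambda=n!\,f_{\lambda+n\theta}$ does not. So $D$ is not
$\GG_a$-stable. As $\GG_a$ is connected, $G/H$ is not $\GG_a$-stable either.
\end{proof}

\subsection{The groups $G_e$}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $X$ be an affine embedding of a spherical homogeneous space $G_e/H$.
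\begin{enumerate}[label={\rm(\roman*)}]
\item We have
\[
\Rte(X)=\{\theta\in\Rt(\Gamma)\mid \rho_\theta\in\lin(\Vc),\
\theta\in\eta(\Fc_0)^\perp\}.
\]
\item If $H$ lies in no maximal torus, then $\Rti(X)=\emptyset$. Otherwise there
are exactly two colors $D_1,D_2$, and $\Rti(X)$ consists of the
$\theta\in\Rt(\Gamma)$ with
\[
\{\eta(D_1)(\theta),\eta(D_2)(\theta)\}=\{-1,1\}
\quad\text{and}\quad\rho_\theta\notin\lin(\Vc).
\]
The last condition may be replaced by $\rho_\theta\in\eta(\Fc_0)$.
\item Let $H$ lie in a maximal torus. If $\Rti(X)\ne\emptyset$, then
$H\cap\SL_2\subset\{\pm1\}$. The converse holds when $X=G_e/H$. If $\TT$ acts
faithfully with complexity one, then $H$ is itself a torus.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:hom}. Every left-invariant vector field
on $G$ has the form $c_1R_1+c_2R_2+R_0$, where $c_1,c_2\in\KK$,
\[
R_1=x_2\frac{\partial}{\partial x_1}+y_2\frac{\partial}{\partial y_1},\qquad
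R_2=x_1\frac{\partial}{\partial x_2}+y_1\frac{\partial}{\partial y_2},
\]
and $R_0$ comes from the Lie algebra of $T\times Z$. The field $R_0$ multiplies
each monomial \eqref{eq:mono} by a scalar.

\emph{Step 1: necessary conditions.}
Let $\theta\in\Rt(X)$, so that $\theta\in\Rt(\Gamma)$ by Lemma~\ref{lem:lnd}. Put
$k=\eta_1(\theta)=-\eta_2(\theta)$. By Lemma~\ref{lem:mono}(i) and
Proposition~\ref{prop:ext}, the roots with $k=0$ are exterior and form the set
displayed in (i). Assume that $k\neq0$. Then $\eta_1$ and $\eta_2$ are distinct
and nonzero, so $H\subset T\times Z$ by Lemma~\ref{lem:mono}(ii).

The orbit map $G\to X$ is smooth. Hence some left-invariant field
$R=c_1R_1+c_2R_2+R_0$ satisfies $(Rf)(1)=(\partial_\theta f)(1)$ for all
$f\in A$. The map $\partial_\theta-z^\theta R\colon A\to\KK[G]$ has degree
$\theta$. Its image is therefore a $G$-stable space of functions vanishing at
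$1$, so it is zero. Dividing the equality
$\partial_\theta f_\lambda=z^\theta Rf_\lambda$ by $z^\theta f_\lambda$, we obtain
\begin{equation}\label{eq:key}
\rho_\theta(\lambda)\Bigl(\frac{x_1}{x_2}\Bigr)^{k}
=c_1\eta_1(\lambda)\frac{x_2}{x_1}+c_2\eta_2(\lambda)\frac{x_1}{x_2}
+\frac{R_0f_\lambda}{f_\lambda}
\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
The last term is a constant. Comparing powers of $x_1/x_2$, we find that either
$k=-1$ and $\rho_\theta=c_1\eta_1$, or $k=1$ and $\rho_\theta=c_2\eta_2$.
Evaluation at $\theta$ shows that the coefficient is $1$. Thus, with
$\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:int}
\rho_\theta=\eta_i\quad\text{and}\quad\eta_j(\theta)=1.
\end{equation}

\emph{Step 2: existence.}
Let $\theta\in\Rt(\Gamma)$ satisfy \eqref{eq:int}. Then $\theta\in\XX(G)$ by
Lemma~\ref{lem:mono}(i). The derivation $z^\theta R_i$ of $\KK[G]$ has degree
$\theta$ and sends $f_\lambda$ to $\eta_i(\lambda)f_{\lambda+\theta}$. By
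\ref{p:cand} its restriction to $A$ is $\partial_\theta$, so $\theta$ is a root.
Moreover, $z^\theta R_i$ is locally nilpotent on $\KK[G]$. Hence the
$\GG_a$-action lifts along the orbit map $G\to X$ and preserves its image, so
$\theta$ is interior. This proves (i), and shows that $\Rti(X)$ is the set of
$\theta\in\Rt(\Gamma)$ satisfying \eqref{eq:int}.

\emph{Step 3: reformulation.}
Let $H\subset T\times Z$, and let $\theta\in\Rt(\Gamma)$ satisfy
$\eta_i(\theta)=-1$ and $\eta_j(\theta)=1$. To finish (ii), we show that exactly
one of $\rho_\theta=\eta_i$ and $\rho_\theta\in\lin(\Vc)$ holds. They cannot both
hold, since $\eta_i\notin\Vc$ by Lemma~\ref{lem:alpha}.

The weight $\alpha-\theta$ is positive on $\eta_i\in\Gamma$, hence on some
$\rho\in\Gamma(1)$. It vanishes on $\eta_j$, so either $\rho$ is a positive
multiple of $\eta_i$, or $\rho\in\Vc$. In the first case $\rho(\theta)<0$, and so
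$\rho_\theta=\rho=\eta_i$. In the second case
\[
-1\le\rho(\theta)<\rho(\alpha)\le0.
\]
These are integers, so $\rho_\theta=\rho\in\alpha^\perp\subset\lin(\Vc)$.

\emph{Step 4: proof of {\rm(iii)}.}
By \eqref{eq:mono}, a weight $\theta\in L$ with $\eta_1(\theta)=-1$ and
$\eta_2(\theta)=1$ exists if and only if some function $z^\theta x_2/x_1$ is right
$H$-invariant. This means that the character $(\diag(a,a^{-1}),s)\mapsto a^2$ of
$H$ is the pullback of a character of $Z$. Characters of closed subgroups of $Z$
extend to $Z$, so this happens if and only if $a^2=1$ on $H\cap\SL_2$. Every
interior root is such a weight up to sign. Conversely, if $X=G_e/H$, then
$\Gamma=\Cone(\eta_1,\eta_2)$. So any such weight lies in $\Rt(\Gamma)$ and
satisfies \eqref{eq:int}.

For the last claim, we return to $G_e$ and conjugate $H$ into the maximal torus
$T\times\TT$. The hypothesis gives $\dim X=\dim\TT+1$, so $\dim H=2$. Consider
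the homomorphism
\[
H\to\GG_m^2,\qquad(\diag(a,a^{-1}),t)\mapsto(a,\chi^e(t)).
\]
An element of its kernel is central in $G_e$ and fixes $o$, so it acts trivially
on $X$. It also belongs to $\TT$, so it is the identity. Hence $H\cong\GG_m^2$.
\end{proof}

\subsection{Examples}\label{sec:ex}

The following examples show that the changes to \cite[Theorem 5.18]{LP} are
necessary. In both, $e\ne0$ and $\TT$ acts faithfully with complexity one.

\begin{example}\label{ex:hom}
Let $\TT=\GG_m^2$ and $\chi^e(t)=t_1$. Let $\mu_n\subset T$ be the subgroup of
order $n$. The group $G_e$ acts on $X_n=\SL_2/\mu_n$ by
\[
(g,t)\cdot y\mu_n=g\,\varepsilon_e(t)(y)\diag(\tau^{-1},\tau)\,\mu_n,
\qquad\text{where }\tau^n=t_2.
\]
The subset $\{x_1x_2\ne0\}$ is an open $B$-orbit. The stabilizer of the trivial
coset is the torus
\[
H=\{(\diag(a,a^{-1}),(t_1,a^n))\mid a,t_1\in\GG_m\},
\]
and $H\cap\SL_2=\mu_n$. So $H$ contains no maximal torus of $\SL_2$, and yet
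$\Rti(X_n)=\emptyset$ for $n\ge3$.

On $X_1=\SL_2$ the LNDs $R_1$ and $R_2$ give two interior roots, as in
\cite[Example 5.14]{LP}. Their distinguished rays are generated by $\eta_1$ and
$\eta_2$, which lie outside $\Vc$. So the printed formula misses both roots.
\end{example}

\begin{example}
Let $G_e\times\GG_m$ act on $Y=X_1\times\GG_m$, and let $u$ be the coordinate on
the second factor. We grade $\KK[Y]$ by pairs $(d,m)\in\ZZ^2$, giving $x_1,y_1$
the degree $(1,0)$, $x_2,y_2$ the degree $(-1,0)$, and $u$ the degree $(0,1)$. Let
$A$ be the sum of the components on which
\[
\rho=3m-d\ge0\quad\text{and}\quad\rho'=2d-5m\ge0.
\]
This is the ring of invariants of a two-dimensional torus acting on
$Y\times\mathbb{A}^2$, so it is normal and finitely generated. It is stable under
the group and has fraction field $\KK(Y)$. Hence $X=\Spec A$ is an affine
embedding of $Y$.

The $B$-eigenfunctions are the monomials in $x_1,x_2,u$. So $(\eta_1,\eta_2,m)$
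are coordinates on $L\cong\ZZ^3$, and $d=\eta_1-\eta_2$. Since
$\eta_1=\eta_2+5\rho+3\rho'$, we have $\Gamma(1)=\{\eta_2,\rho,\rho'\}$. By
\eqref{eq:int}, an interior root would have the form $(1,-1,m)$ with $3m\ge2$ and
$5m\le4$. Therefore $\Rti(X)=\emptyset$, although $\Rti(Y)\ne\emptyset$. So the
existence of interior roots does not depend on $H$ alone.

Furthermore, $\theta=(-1,1,-1)$ lies in $\Rt(\Gamma)$, with
$\rho_\theta=\rho\in\lin(\Vc)$. It satisfies the printed formula but is not a
root. In particular, the condition on $\rho_\theta$ cannot simply be dropped.
\end{example}

\subsection{Polyhedrality}

We end with the answer to \cite[Question 5.10]{LP}.

\begin{corollary}\label{cor:poly}
Let $G$ be any connected reductive group and let $X$ be an affine $G$-spherical
variety. There are finitely many roots $\theta_1,\dots,\theta_r$ of $X$ such that
\[
\Rt(X)=\bigcup_{j=1}^r\{\theta\in\Rt(\Gamma)\mid
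\rho_\theta=\rho_{\theta_j},\ \theta-\theta_j\in\eta(\Fc_0)^\perp\}.
\]
In particular, $\Rt(X)$ is the set of points of $L$ in a finite union of
polyhedra of $L_\QQ$.
\end{corollary}

\begin{proof}
For a root $\theta$, the vector field $\partial_\theta$ is nonzero and
$G$-semi-invariant. So its value at $o$ is a nonzero $H$-eigenvector of weight
$\theta|_H$ in the tangent space $T_oX$. Hence only finitely many pairs
$(\rho_\theta,\theta|_H)$ occur. Choose roots $\theta_1,\dots,\theta_r$
representing them.

A character of $G$ that is trivial on $H$ is the weight of an invertible function
on $G/H$, so it vanishes on $\eta(\Fc_0)$. Thus every root lies in the union.
Conversely, let $\theta$ lie in the $j$-th set. By \ref{p:unit} and \ref{p:cand},
we have $\theta\in\XX(G)$ and
$\partial_\theta=f_{\theta-\theta_j}\partial_{\theta_j}$. This is a derivation, so
$\theta$ is a root by Lemma~\ref{lem:lnd}.
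\end{proof}

\begin{thebibliography}{AZ2}

\bibitem[AA]{AA} I.~Arzhantsev and R.~Avdeev, \emph{Root subgroups on affine
spherical varieties}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2012.02088.

\bibitem[AL]{AL} I.~Arzhantsev and A.~Liendo, \emph{Polyhedral divisors and
$\SL_2$-actions on affine $\TT$-varieties}, Michigan Math. J. \textbf{61} (2012),
731--762.

\bibitem[AZ1]{AZ1} R.~Avdeev and V.~Zhgoon, \emph{On the existence of $B$-root
subgroups on affine spherical varieties}, arXiv:2112.14268.

\bibitem[AZ2]{AZ2} R.~Avdeev and V.~Zhgoon, \emph{Connecting orbits in
quasiaffine spherical varieties via $B$-root subgroups}, arXiv:2512.09906.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum
du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970),
507--588.

\bibitem[Kn]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings},
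Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan,
Madras, 1991, 225--249.

\bibitem[LP]{LP} K.~Langlois and A.~Perepechko, \emph{Demazure roots and
spherical varieties: the example of horizontal $\SL_2$-actions}, arXiv:1406.5744.

\bibitem[Li]{Li} A.~Liendo, \emph{Affine $\TT$-varieties of complexity one and
locally nilpotent derivations}, Transform. Groups \textbf{15} (2010), 389--425.

\bibitem[Pez]{Pez} G.~Pezzini, \emph{The Knop--Luna--Vust theory of spherical
embeddings, extended to non-reductive groups}, arXiv:2607.07412.

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer.
Math. Soc. \textbf{12} (1961), 984--988.

\bibitem[Ti]{Ti} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant
embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, Heidelberg, 2011.

\end{thebibliography}

\end{document}
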